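\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Price of Planning Ahead in the Random Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ customers uniformly at random in $[0,1]^d$ and let each of them need a visit with probability $p$. A shortest tour through those who do has length about $\beta_d(np)^{1-1/d}$. A salesman who must fix the order of all customers in advance needs $\alpha_d(p)(np)^{1-1/d}$, as Jaillet showed for the plane in 1985. We settle the question whether the two constants agree: for every $d\ge2$ the difference $\alpha_d(p)-\beta_d$ is of exact order $1-p$. We also prove $\lim_{p\to0}\alpha_2(p)\ge 8/(3\pi)$ and determine the limit of $\alpha_d(p)/\beta_d$ as $d\to\infty$.
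\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $x_1,\dots,x_n\in\R^d$, $d\ge2$, be the locations of $n$ customers. On a given day each customer is \emph{active} with probability $p\in(0,1]$, independently of the others, and a salesman has to make a closed tour through the active ones. He may compute a shortest tour every morning, which is called \emph{re-optimization}. He may also fix a cyclic order $\tau$ of all customers once and follow it every day, skipping those who are inactive. We write $L_p(\tau)$ for the expected length of that daily tour and
$$A_p(x_1,\dots,x_n)=\min_\tau L_p(\tau).$$
This is the \emph{a priori}, or probabilistic, traveling salesman problem. For $p=1$ it is the usual problem, and Beardwood, Halton \& Hammersley \cite{bhh} proved that the optimum for $n$ uniform points in the unit cube is asymptotic to $\beta_dn^{1-1/d}$. Re-optimization therefore costs about $\beta_d(np)^{1-1/d}$ per day. The best fixed order obeys a law of the same form \cite{jthesis,jaillet}.

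\begin{thm}[Jaillet, 1985]
Let $X_1,X_2,\dots$ be independent and uniform in $[0,1]^d$. There is a constant $\alpha_d(p)$ such that, almost surely,
$$\lim_{n\to\infty}\frac{A_p(X_1,\dots,X_n)}{(np)^{1-1/d}}=\alpha_d(p).$$
\end{thm}

Jaillet worked in the plane; in any dimension the statement is an instance of Steele's limit theorem \cite{steele}, see \S2.1. The classical planar bounds are
$$\beta_2\le\alpha_2(p)\le\min\big(\beta_2/\sqrt p,\ 0.9212\big).$$
The last number is the cost of the strip tour of \cite{bhh} (we use the value computed in \cite{stein}), which orders the square without looking at the points.

Equality in the first bound would mean that re-optimization gains nothing to leading order. This possibility was raised by Bertsimas, Jaillet \& Odoni \cite{bjo}; see also \cite{bh}. Simulations speak against it: Bowler, Fink \& Ball \cite{bfb} find $\alpha_2(p)\approx0.87$ for small $p$, whereas $\beta_2\approx0.712$ \cite{cerf}. The proven bounds on $\beta_2$, at present $0.6421\le\beta_2\le0.8810$ \cite{dong}, are too far apart to decide the question by comparing numbers, and we know of no proof for any $p<1$ in any dimension. Finite point sets having one order that is optimal for all subsets are characterized in \cite{drw}, but this says nothing about losses of leading order. We answer the question in all cases.

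\begin{theorem}
For every $d\ge2$ there is $c_d>0$ such that, for all $0<p\le1$,
$$c_d(1-p)\le\alpha_d(p)-\beta_d\le(2+2\sqrt d)(1-p).$$
\end{theorem}

The key idea is due to Steinerberger \cite{stein}. He improved the strip tour by locating \emph{zigzags}, four consecutive points for which it pays to exchange the middle two. Each is rare and saves little, but they have positive density and the savings add up. We show that no fixed order escapes such defects, however well it is adapted to the customers. They are forced inside isolated clusters, a device that appears in the lower bound of \cite{stein} and that Frieze \& Pegden \cite{fp} developed to separate $\beta_d$ from the constants of spanning trees, matchings and $2$-factors.

The resulting $c_d$ is extremely small. Our other two results concern the actual size of the loss. Let $\mu_d$ be the mean distance between two independent uniform points of a ball of volume $1$ in $\R^d$.

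\begin{theorem}
The limit $\alpha_d(0)=\lim_{p\to0}\alpha_d(p)$ exists and is at least $\frac12\Gamma(3+\frac1d)\mu_d$. In particular
$$0.8488<\frac{8}{3\pi}\le\alpha_2(0)\le0.9212.$$
\end{theorem}

If one accepts the simulated value of $\beta_2$, planning ahead thus costs at least $19\%$ for small $p$. The exact value of $\alpha_2(p)$ remains unknown, but in high dimensions the problem can be solved. Put
$$q=1-p,\qquad w_j=pq^{j-1}\quad(j\ge1),$$
let $\|h\|$ be the Euclidean norm of the coefficient vector of a real polynomial $h$, and define
$$\rho(p)=\inf_{h(0)=1}\ \sum_{j\ge1}w_j\,\big\|(1+z+\dots+z^{j-1})h(z)\big\|.$$

\begin{theorem}
For every $0<p\le1$,
$$\lim_{d\to\infty}\frac{\alpha_d(p)}{\beta_d}=\lim_{d\to\infty}\frac{\alpha_d(p)}{\sqrt{d/(2\pi e)}}=\rho(p).$$
Moreover $1+(\sqrt5-2)pq\le\rho(p)\le\sqrt{2-p}$, and $\rho(p)\to\sqrt2$ as $p\to0$.
\end{theorem}

The case $p=1$ is Rhee's theorem $\beta_d\sim\sqrt{d/(2\pi e)}$ \cite{rhee}.

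\section{Proof of the strict inequality}

\subsection{Passing to a Poisson process.}
Deleting a customer from an order cannot lengthen any daily tour, so $A_p$ is monotone under inclusion. Cut the unit cube into $k^d$ equal subcubes and concatenate optimal orders for them along a path through adjacent subcubes. This shows that $A_p$ exceeds the sum of its values on the subcubes by at most $O(k^{d-1})$. Furthermore $A_p$ is homogeneous and translation invariant, and $A_p\le A_1=O(n^{1-1/d})$ for any $n$ points in the unit cube, by Lemma 2 below. These are the hypotheses of Steele's theorem, and the last bound shows that the means converge too.

Let $Q_n$ be a cube of volume $n$ and $\mathcal P_n$ a Poisson process of intensity $1$ on it. Conditioning on the number of points and rescaling gives
\begin{equation}\label{poisson}
\lim_{n\to\infty}\frac1n\,\E A_p(\mathcal P_n)=p^{1-1/d}\alpha_d(p).
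\end{equation}
The active points form a Poisson process of intensity $p$, so their shortest tour has mean length $(p^{1-1/d}\beta_d+o(1))n$.

\begin{lemma}
The function $\alpha_d(p)$ is nonincreasing in $p$.
\end{lemma}
\begin{proof}
Activate with probability $sp$ in two rounds, first with probability $s$ and then with probability $p$. A salesman who learns the result of the first round before choosing his order can only do better. He faces a Poisson process of intensity $s$, so by \eqref{poisson} and scaling his mean cost is $((sp)^{1-1/d}\alpha_d(p)+o(1))n$. Hence $\alpha_d(sp)\ge\alpha_d(p)$.
\end{proof}

In Sections 3 and 4 we use Jaillet's formula for the cost of an order $\tau=(x_1,\dots,x_N)$, with indices modulo $N$. The daily tour steps from $x_i$ to $x_{i+j}$ exactly when both are active and the points between them are not, so
\begin{equation}\label{lags}
L_p(\tau)=p\sum_{j=1}^{N-1}w_j\Lambda_j,\qquad\Lambda_j=\sum_{i=1}^N|x_{i+j}-x_i|.
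\end{equation}

\subsection{The classical argument.}
The upper bound comes from the strip construction of Few \cite{few} and of \cite{bhh}.

\begin{lemma}
Fix $0<\lambda\le1$. There is an ordering of $Q_n$ in which any $N$ points form a tour of length at most
$$\lambda^{1-1/d}n+\sqrt d\,\lambda^{-1/d}N+o(n).$$
\end{lemma}
\begin{proof}
Cut $Q_n$ into $\lceil(\lambda n)^{1/d}\rceil^{d-1}$ equal parallel columns. Their width is at most $\lambda^{-1/d}$. A closed curve running up and down their axes has length $\lambda^{1-1/d}n+o(n)$. Order the points as this curve passes them. Each can be reached by a detour of length at most $\sqrt d\,\lambda^{-1/d}$.
\end{proof}

With $\lambda=p$ we get $\alpha_d(p)\le1+\sqrt d$, and $A_p\le A_1$ gives $\alpha_d(p)\le\beta_d/p$. The first estimate for $p\le1/2$ and the second for $p\ge1/2$ prove the upper bound in Theorem 1.

\subsection{Traps.}
Let $\varepsilon>0$ be a sufficiently small absolute constant. In the plane of the first two coordinates of $\R^d$ consider the $800$ \emph{sites}
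$$(i,2j),\qquad1\le i\le40,\quad1\le j\le20.$$
Horizontal neighbors are at distance $1$, and all other pairs of sites are at distance at least $2$. Put
$$a=(0,0),\qquad b=(1,12),\qquad c=(-5,12).$$
A \emph{cluster} $K$ consists of three points for each site $s$, one in each of the balls of radius $\varepsilon^2$ in $\R^d$ around $s+\varepsilon a$, $s+\varepsilon b$ and $s+\varepsilon c$. It has $2400$ points, each within $14\varepsilon$ of its site. It has diameter at most $60$ and lies within distance $60$ of the origin. Going through the rows in alternating directions gives a path through the sites of length $20\cdot39+19\cdot2=818$. Hence $K$ lies on a path of length at most $820$.

Pack $Q_n$ with a grid of cubes of side $4000$. We call such a cube a \emph{trap} if, taking its center as the origin, the points of $\mathcal P_n$ in it are exactly a cluster. Each cube is a trap with the same positive probability, so the expected number of traps is $(\kappa_d+o(1))n$ for some $\kappa_d>0$.

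Consider a trap with cluster $K$, and a tour $T$ through a subset of $\mathcal P_n$ that is not contained in $K$. A \emph{visit} is a maximal run of consecutive points of $T$ in $K$. The \emph{inner length} is the total length of the edges of $T$ with both ends in $K$. We call $T$ \emph{defective} at the trap if one of the following holds.
\begin{itemize}
\item[(A)] There are at least three visits.
\item[(B)] There are one or two visits, and the inner length is at least $1001$.
\item[(C)] Some run of consecutive points in $K$ can be reordered, with its two ends fixed, so as to save at least $\varepsilon$.
\end{itemize}

\begin{lemma}
If $T$ is defective at $t$ traps, there is a tour through the same points that is shorter by at least $\varepsilon t$.
\end{lemma}
\begin{proof}
Regard $T$ as a closed polygonal curve. For each trap, subdivide every edge that leaves its cluster at the sphere of radius $2000$ about the center of the trap. We repair the traps one after the other. A repair changes only segments with an end in its own cluster. It therefore leaves the visits to every other cluster and their adjoining segments intact, up to orientation.

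In case (A), orient the current curve. It has three segments $u_i\to y_i$ leading from the sphere into $K$. Among three unit vectors, two have inner product at least $-1/2$, so we may assume $|u_1-u_2|\le2000\sqrt3$. Replace $u_1y_1$ and $u_2y_2$ by $u_1u_2$ and $y_1y_2$, reversing the part of the curve from $y_1$ to $u_2$. The result is again one closed curve, and we save at least $2\cdot1940-2000\sqrt3-60>1$.

In case (B), replace one visit by a path with the same ends that runs through all of $K$. This takes length at most $60+820+60$. Replace the other visit, if there is one, by the segment joining its ends. The new length is at most $1000$, so we save at least $1$.

In case (C), reorder the run. After all repairs, shortcut the curve to a tour.
\end{proof}

\subsection{Forcing a zigzag.}
A tour can avoid all three defects on a day when the whole cluster is active. It then cannot avoid them on every day when one customer is missing.

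\begin{lemma}
Suppose $T$ contains all of $K$ and some other point, and is not defective at the trap. Then there is $x\in K$ such that skipping $x$ makes $T$ defective.
\end{lemma}
\begin{proof}
We first find a site that $T$ crosses horizontally. The \emph{degree} of a site is the number of edges of $T$ with exactly one end among its three points. It is even and at least $2$. A \emph{link} is an edge of $T$ between points of two different sites, and it is \emph{long} unless these are horizontal neighbors. Let $u$ be the number of sites of degree at least $4$, and $v$ the number of long links.

Since (A) fails, at most four edges leave $K$, so there are at least $798+u$ links. A link has length at least $1-28\varepsilon$, and a long link at least $2-28\varepsilon$. For small $\varepsilon$ the inner length is therefore at least $797+u+v$. Since (B) fails, $u+v\le203$.

Discard the sites of degree at least $4$ and their horizontal neighbors, the ends of long links, and the sites joined to a point outside $K$. This removes at most $3u+2v+4\le613$ sites, so some site $s$ remains. It has degree $2$ and both of its edges go to horizontal neighbors. They cannot go to the same neighbor, because that neighbor also has degree $2$ and $T$ would close up after six points. Hence, in one of its two directions, $T$ passes from a point $\ell$ of the left neighbor through the three points of $s$ to a point $\ell'$ of the right neighbor.

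For $x=s+\varepsilon y+O(\varepsilon^2)$ with $y\in\{a,b,c\}$ we have
$$|x-\ell|=|s-\ell|+\varepsilon y_1+O(\varepsilon^2),\qquad|x-\ell'|=|s-\ell'|-\varepsilon y_1+O(\varepsilon^2).$$
So a path from $\ell$ to $\ell'$ through points of $s$ has length $|s-\ell|+|s-\ell'|+\varepsilon F+O(\varepsilon^2)$. Here $F$ is the length of the corresponding path on $\{a,b,c\}$, plus the first coordinate of its initial point, minus that of its final point. From $|a-b|=\sqrt{145}$, $|b-c|=6$ and $|a-c|=13$ we get
$$
\begin{array}{c|cccccc}
\text{order}&cba&acb&cab&bca&abc&bac\\ \hline
F&1+\sqrt{145}&18&7+\sqrt{145}&20&11+\sqrt{145}&19+\sqrt{145}
\end{array}
$$
The first value is smaller than all others by more than $4$. Since (C) fails, $T$ uses the order $cba$. Now skip the point corresponding to $c$. The remaining order $ba$ has $F=\sqrt{145}+1$, while $ab$ has $F=\sqrt{145}-1$. These two points form a zigzag with $\ell$ and $\ell'$, and exchanging them saves $2\varepsilon+O(\varepsilon^2)\ge\varepsilon$. Thus (C) holds.
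\end{proof}

\begin{proof}[Proof of the lower bound in Theorem 1]
Let $p\ge1/2$. Fix a realization of $\mathcal P_n$ with $t\ge2$ traps, and any order $\tau$. Consider one trap and condition on which customers outside its cluster $K$ are active. With probability at least $1/2$ some of them are. In that case apply Lemma 4 to the tour that would result if all of $K$ were active. Either this tour is defective, or it becomes so when one particular point is skipped. The conditional probability of a defect is therefore at least
$$\min\big(p^{2400},\,p^{2399}q\big)\ge2^{-2399}q.$$
So the expected number of defective traps is at least $2^{-2400}qt$.

By Lemma 3, $L_p(\tau)$ exceeds the expected length of the re-optimized tour by at least $\varepsilon2^{-2400}q(t-1)$. This bound holds trivially for $t\le1$ as well. Minimizing over $\tau$, averaging over $\mathcal P_n$ and using \eqref{poisson}, we obtain
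$$p^{1-1/d}\big(\alpha_d(p)-\beta_d\big)\ge\varepsilon2^{-2400}\kappa_d\,q.$$
For $p<1/2$, Lemma 1 gives $\alpha_d(p)\ge\alpha_d(1/2)$. The theorem follows with $c_d=\varepsilon2^{-2401}\kappa_d$.
\end{proof}

\section{Proof of the bound for small $p$}

\subsection{Sets of bounded density.}
When $p$ is small, a long run of consecutive customers behaves like a region, and the cheapest shape for a region is a ball. We use the following standard fact. If $0\le f\le1$ has bounded support and $\int f=v$, then
\begin{equation}\label{riesz}
\iint|x-y|f(x)f(y)\,dx\,dy\ge\mu_d\,v^{2+1/d}.
\end{equation}
Indeed, by the Riesz rearrangement inequality and the bathtub principle \cite[Theorems 3.7 and 1.14]{ll}, for each $t>0$ the integral of $f(x)f(y)$ over $\{|x-y|<t\}$ is largest when $f$ is the indicator of a ball. Subtract from $v^2$ and integrate over $t$.

\begin{lemma}
For every $\eta>0$ there is a constant $C$ with the following property. For large $n$, the process $\mathcal P_n$ has a subset $Y$ with $\E|Y|\ge(1-\eta)n$ such that every $W\subset Y$ with $|W|=m$ satisfies
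$$\sum_{x,y\in W}|x-y|\ge m^2\Big(\mu_d\Big(\frac m{1+\eta}\Big)^{1/d}-C\Big).$$
\end{lemma}
\begin{proof}
Pack $Q_n$ with a grid of cubes of volume $V$, and let $Y$ consist of the points in those cubes that hold at most $(1+\eta)V$ points. If $V$ is a large constant, then $\E|Y|\ge(1-\eta)n$ for large $n$. Spread mass $1/(1+\eta)$ from each point of $W$ uniformly over its cube. The resulting density is at most $1$ and has integral $m/(1+\eta)$. Spreading changes each distance by at most twice the diameter of a cube, so \eqref{riesz} gives the claim.
\end{proof}

\subsection{Averaging over runs.}
\begin{proof}[Proof of Theorem 2]
The limit exists by Lemmas 1 and 2. Let $\tau$ be any order of $Y$. In \eqref{lags} insert the identity
$$pw_j=p^4\sum_{m>j}(m-j)q^{m-2}.$$
The pair $x_i,x_{i+j}$ lies in $m-j$ of the runs $(x_l,\dots,x_{l+m-1})$. Hence, whenever $|Y|\ge M$,
$$L_p(\tau)\ge p^4\sum_{m=2}^Mq^{m-2}\sum_W\frac12\sum_{x,y\in W}|x-y|,$$
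where $W$ ranges over the $|Y|$ runs of $m$ consecutive points. Apply Lemma 5 and $A_p(\mathcal P_n)\ge A_p(Y)$. Letting $n\to\infty$ and then $M\to\infty$ gives
$$p^{1-1/d}\alpha_d(p)\ge\frac{1-\eta}2\,p^4\sum_{m\ge2}q^{m-2}m^2\Big(\mu_d\Big(\frac m{1+\eta}\Big)^{1/d}-C\Big).$$
As $p\to0$ we have $\sum_mq^{m-2}m^s\sim\Gamma(s+1)p^{-s-1}$, so the term containing $C$ is $O(p)=o(p^{1-1/d})$. Letting $p\to0$ and then $\eta\to0$ proves $\alpha_d(0)\ge\frac12\Gamma(3+\frac1d)\mu_d$.

The mean distance in a disk of radius $1$ is $128/(45\pi)$. In the plane our bound is therefore
$$\frac12\cdot\frac{15\sqrt\pi}8\cdot\frac{128}{45\pi^{3/2}}=\frac8{3\pi}.$$
The upper bound is the classical one quoted in the introduction.
\end{proof}

\textbf{Remark.} An ordering of the square chosen without looking at the points, such as a space-filling curve \cite{pb}, is an admissible a priori order for every $p$. On a Poisson sample of intensity $n$ it therefore has mean length at least $(8/(3\pi)-o(1))\sqrt n$. The strip tour is within $9\%$ of the best such ordering.

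\section{Proof of the limit in high dimensions}

Throughout this section $p$ is fixed and $r=\sqrt{d/(2\pi e)}$. We always let $n\to\infty$ before $d\to\infty$. Expectations of sums over tuples of Poisson points are computed with the multivariate Mecke formula \cite{lp}.

\subsection{The function $\rho$.}
Write $b_j(h)=\|(1+z+\dots+z^{j-1})h\|$. For $h=1-qz$ we have $b_j^2=1+(j-1)p^2+q^2$. Hence $\sum w_jb_j^2=2-p$, and $\rho(p)\le\sqrt{2-p}$ by Jensen's inequality.

For a general $h=\sum h_kz^k$ with $h_0=1$, put $g_k=h_0+\dots+h_k$. The first $j+1$ coefficients of the product give
$$b_j^2\ge1+\sum_{0<k<j}g_k^2+(1-g_j)^2.$$
Thus all $b_j\ge1$, and $b_1+b_2\ge\sqrt{1+(1-g_1)^2}+\sqrt{1+g_1^2}\ge\sqrt5$. Since $w_1\ge w_2=pq$, we get $\rho(p)\ge1+(\sqrt5-2)pq$. In particular $\rho(1)=1$.

Finally, fix $0<t<1$. The inequality $b_j^2<1+(1-t)^2$ requires both $g_j>t$ and $\sum_{0<k<j}g_k^2<1$, so it holds for at most $1+t^{-2}$ values of $j$. As $w_j\le p$, it follows that $\rho(p)\to\sqrt2$ when $p\to0$.

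It remains to show $\alpha_d(p)/r\to\rho(p)$. The case $p=1$ then gives $\beta_d/r\to1$.

\subsection{The lower bound.}
Lower bounds for ordinary tours use the distance to the nearest neighbor. We replace it by the distance to an affine hull. For affinely independent points $x_0,\dots,x_m$, let $\sigma_l$ be the distance from $x_l$ to the affine hull of $x_0,\dots,x_{l-1}$. Extend the sequence by $x_l=x_0$ for $l<0$ and $x_l=x_m$ for $l>m$, and put
$$\Phi(x_0,\dots,x_m)=\sum_{j\ge1}w_j\sum_{l\in\mathbb Z}|x_l-x_{l-j}|.$$

\begin{lemma}
We have $\Phi(x_0,\dots,x_m)\ge\rho(p)(\sigma_1+\dots+\sigma_m)$.
\end{lemma}
\begin{proof}
The Gram--Schmidt process gives orthonormal vectors $e_1,\dots,e_m$ with
$$x_l-x_{l-1}=\sum_{k=0}^{l-1}h_{l,k}\,e_{l-k},\qquad h_{l,0}=\sigma_l.$$
Put $H_l(z)=\sum_kh_{l,k}z^k$ for $1\le l\le m$, and $H_l=0$ otherwise. The coordinate of $x_l-x_{l-j}$ along $e_{l-k}$ is the coefficient of $z^k$ in $\sum_{s=0}^{j-1}z^sH_{l-s}$. By the triangle inequality,
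$$\sum_l|x_l-x_{l-j}|=\sum_l\Big\|\sum_{s=0}^{j-1}z^sH_{l-s}\Big\|\ge b_j\Big(\sum_lH_l\Big).$$
The polynomial $\sum_lH_l$ has constant term $\sum_l\sigma_l$. Multiply by $w_j$ and sum over $j$.
\end{proof}

Fix $m$ and $0<\eta<1$, and put $B=2m/p$ and $t=(1-\eta)r$. We call $(x_0,\dots,x_m)$ \emph{flat} if $|x_l-x_0|\le Br$ for all $l$ and $\sigma_1\cdots\sigma_m\le t^m$.

\begin{lemma}
For fixed $x_0$, the Lebesgue measure of the set of flat tuples tends to $0$ as $d\to\infty$.
\end{lemma}
\begin{proof}
On this set $\prod_l(t/\sigma_l)^{d-m}\ge1$. We integrate the product over $x_m,\dots,x_1$ in turn. Split $x_l-x_0$ into its component in the $(l-1)$-dimensional span of the earlier differences and its orthogonal component, which has length $\sigma_l$. With $\omega_k$ the volume of the unit ball of $\R^k$,
$$\int_{|x_l-x_0|\le Br}\Big(\frac t{\sigma_l}\Big)^{d-m}dx_l\le(2Br)^{l-1}\,t^{d-m}\,d\,\omega_{d-l+1}\int_0^{Br}s^{m-l}\,ds.$$
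By Stirling's formula $\omega_{d-l+1}r^d\le d^{O(1)}$. Each of the $m$ integrals is therefore at most $d^{O(1)}(1-\eta)^d$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem 3]
Delete from $\mathcal P_n$ every point that is the first point of a flat tuple. By Lemma 7 the remaining set $Y$ has $\E|Y|\ge(1-\eta)n$ when $d$ is large. Take any order $\tau$ of $Y$ and assume $|Y|>m$.

Every run $(x_0,\dots,x_m)$ of $m+1$ consecutive points satisfies $\Phi\ge m\rho(p)t$. Indeed, the run is not flat. If some $|x_l-x_0|>Br$, the term $j=1$ alone gives $\Phi\ge pBr=2mr$. Otherwise $\sum\sigma_l\ge mt$ by the inequality of arithmetic and geometric means, and Lemma 6 applies.

Now sum $\Phi$ over all $|Y|$ runs. For given $j$, the indices $j\le l\le m$ contribute at most $m\Lambda_j$, and they occur only if $j\le m$. At most $2j$ other indices $l$ give nonzero terms. Each of these is the distance between two points at most $j$ steps apart, so it contributes at most $j\Lambda_1$ in total. By \eqref{lags} we have $\Lambda_1\le L_p(\tau)/p^2$, and hence
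$$|Y|\,m\rho(p)t\le(m+C_p)\frac{L_p(\tau)}p,\qquad C_p=\frac2p\sum_{j\ge1}j^2w_j.$$
Monotonicity and \eqref{poisson} now give, for large $d$,
$$p^{-1/d}\,\frac{\alpha_d(p)}r\ge(1-\eta)^2\frac m{m+C_p}\,\rho(p).$$
Let $d\to\infty$, then $m\to\infty$ and $\eta\to0$.
\end{proof}

\subsection{The upper bound.}
We cover almost all customers by disjoint paths whose steps imitate a moving average with coefficients $h$. The covering is supplied by the following form of the Frankl--R\"odl--Pippenger theorem \cite{kahn}.

\begin{thm}[Kahn, 1996]
For every $m$ and $\eta>0$ there is $\delta>0$ with the following property. Suppose the edges of a finite $m$-uniform hypergraph carry nonnegative weights with sum $w$. Suppose also that the edges containing any given vertex have total weight at most $1$, and those containing any given two vertices have total weight at most $\delta$. Then there are at least $(1-\eta)w$ disjoint edges.
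\end{thm}

Fix a polynomial $h$ with $h(0)=1$, an integer $m\ge2$ and a small $\eta>0$. Write $b_j=b_j(h)$. We call $(y_0,\dots,y_{m-1})$ an \emph{$h$-path} if
$$|y_l-y_{l-j}|\le(1+2\eta)rb_j\qquad\text{for all }1\le j\le l\le m-1.$$

\begin{lemma}
If $d$ is large and $n\ge n_0(d)$, then $\mathcal P_n$ contains disjoint $h$-paths covering at least $(1-3\eta)n$ points on average.
\end{lemma}
\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent centered Gaussian vectors in $\R^d$ with independent coordinates of variance $\sigma^2=(1+\eta)^2/(2\pi e)$, and let $\xi_l=0$ for $l\le0$. Define
$$Y_0=0,\qquad Y_l-Y_{l-1}=\sum_{k\ge0}h_k\xi_{l-k}\quad(1\le l<m).$$
Each coordinate of $Y_l-Y_{l-j}$ has variance at most $\sigma^2b_j^2$. By the law of large numbers, $(Y_l)$ is an $h$-path with probability tending to $1$ as $d\to\infty$.

Let $\varphi(y_0,\dots,y_{m-1})$ be the density of $(Y_1,\dots,Y_{m-1})$ at $(y_1-y_0,\dots,y_{m-1}-y_0)$. For a nonempty set $I$ of indices, let $\varphi_I$ be obtained by integrating out the variables outside $I$. If $|I|\ge2$, this is the joint density of the differences $Y_l-Y_{\min I}$, $l\in I\setminus\{\min I\}$. Each difference contains $\xi_l$ with coefficient $1$, so its coordinates have conditional variance $s_l^2\ge\sigma^2$ given the earlier differences. The law of large numbers over the $d$ coordinates gives, in probability,
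$$\frac1d\log\varphi_I\big((Y_l)_{l\in I}\big)\longrightarrow-\frac12\sum_{l\in I\setminus\{\min I\}}\log(2\pi es_l^2)\le-\log(1+\eta).$$

Put $\theta=(1+\eta)^{-d/2}$. Let $\psi=\varphi$ on those $h$-paths for which $\varphi_I\le\theta$ for all $|I|\ge2$, and let $\psi=0$ elsewhere. The function $\psi$ is translation invariant. Its integral with any one variable fixed is a number $\nu\le1$, and $\nu\to1$ as $d\to\infty$. Its marginals satisfy $\psi_I\le\theta$ everywhere when $|I|\ge2$.

Extend $\mathcal P_n$ to a Poisson process on $\R^d$ and give every ordered $m$-tuple of distinct points the weight $\psi/m$. Let $D(x)$ be the total weight of the tuples containing $x$, and $D(x,y)$ that of the tuples containing both $x$ and $y\ne x$. Write $\E_x$ for the expectation with a point added at $x$. Then $\E_xD(x)=\nu$.

In $\E_xD(x)^2$, the pairs of tuples sharing only $x$ contribute $\nu^2$. Every other pattern of overlap identifies a set $I$ of positions in one tuple with a set $I'$ in the other, where $|I|=|I'|\ge2$. It contributes at most $\int\psi_I\psi_{I'}\le\theta$, the integral being over the shared points other than $x$. The sum $\sum_yD(x,y)^2$ involves only such patterns. Consequently
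$$\E_x\big(D(x)-\nu\big)^2+\E_x\sum_yD(x,y)^2\le C_m\theta.$$

The tuples inside $Q_n$ have expected total weight $(\nu/m-o(1))n$, since $h$-paths have bounded diameter. Take $\delta$ from Kahn's theorem. Remove the tuples containing a point with $D(x)>1+\eta$ or a pair with $D(x,y)>\delta$. The weight removed is at most
$$\sum_{x\in\mathcal P_n}\Big(\frac{1+\eta}{\eta^2}\big(D(x)-\nu\big)^2+\frac1\delta\sum_yD(x,y)^2\Big),$$
which has expectation $O(\theta n)$ with a constant independent of $d$. Divide the remaining weights by $1+\eta$ and add the weights of tuples with the same underlying set. Kahn's theorem now yields disjoint $h$-paths that cover on average at least
$$\frac{1-\eta}{1+\eta}\big(\nu-O(\theta)-o(1)\big)n\ge(1-3\eta)n$$
points.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem 3]
Take the paths from Lemma 8. Let $Z$ consist of their first points and of all uncovered points, so that $\E|Z|\le\lambda n$ with $\lambda=1/m+3\eta\le1$. Order $Z$ as in Lemma 2. The resulting tour has mean length at most $((1+\sqrt d)\sqrt\lambda+o(1))n$. Insert each path after its first point, and call the resulting order $\tau$.

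On any day, the tour prescribed by $\tau$ is a shortcut of the following walk. Follow the tour through $Z$, and from the first point of each path make an excursion through the active points of that path and back. The steps between active points of one path have expected total length at most
$$mp\sum_jw_j(1+2\eta)rb_j.$$
The first and last steps of the excursion have length $O(r\sqrt m)$, because $b_j\le\sqrt j\sum_k|h_k|$. There are at most $n/m$ paths on average. By \eqref{poisson},
$$p^{1-1/d}\alpha_d(p)\le(1+2\eta)pr\sum_jw_jb_j+O\big(rm^{-1/2}\big)+(1+\sqrt d)\sqrt\lambda,$$
where the implied constant depends only on $h$. Divide by $pr$ and let $d\to\infty$. Then let $m\to\infty$ and $\eta\to0$, and take the infimum over $h$.
\end{proof}

\end{document}
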